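\documentclass[11pt]{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbf{R}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Morse indexes and periodic orbits]{Morse indexes, Hopf invariants
and periodic hamiltonian orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction.}

Consider a smooth function $f$ on a symplectic manifold $(M,\omega)$ of dimension $n=2m$.
When the levels of $f$ are not compact, its hamiltonian flow $h^{f}$ need not have any
recurrence. In \cite{Co4} Cornea gave a condition on a {\em gradient} flow of $f$ which yields
periodic orbits after a small perturbation. His main result \cite[Theorem 2]{Co4} is the
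following (the terms are recalled in Section \ref{sec:back}).

\medskip

{\em Suppose that $M$ is simply connected and that $(f,N)$ is a local Morse function whose
maximal invariant set has property $(\ast)$, with index pair $(N_{1},N_{0})$. Let $P,Q$ be
critical points in $N$ with successive indexes and with non-zero stable Hopf invariant
$[H(j_{P},j_{Q})]$. Then every strong $C^{2}$-neighbourhood of $f$ contains a function
$\overline{f}$ such that $h^{\overline{f}}$ has a periodic orbit in
$\overline{f}^{-1}(v)\cap N_{1}$ for infinitely many regular values $v\in (f(Q),f(P))$ of
$\overline{f}$.}

\medskip

The argument in \cite{Co4} has three stages. The Hopf invariant is identified with the bordism
class of the manifold of flow lines from $P$ to $Q$ \cite[Theorem 1]{Co4}. A stratified cobordism
is then constructed with the aim of detecting bounded orbits of $h^{f}$. Finally, the
$C^{1}$-closing lemma of Pugh and Robinson \cite{PuRo} is applied.

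We give a proof that needs none of these stages. Here is the idea. Since $\ind(P)>\ind(Q)$,
$$\ind(Q)<m \qquad\text{or}\qquad \ind(P)>m .$$
In the first case more than half of the eigenvalues of the hessian at $Q$ are positive. A
dimension count shows that the linear hamiltonian flow of a generic quadratic form with this
property has a periodic orbit of {\em positive} energy. We replace $f$ near $Q$ by such a form.
The multiples of that orbit then give a periodic orbit on every level slightly {\em above}
$f(Q)$. In the second case the same argument gives one on every level slightly {\em below}
$f(P)$. Either way the levels are in the required interval.

This is carried out in Section \ref{sec:orb}. The entire proof is in \S\ref{subsec:lin} and
\S\ref{subsec:pert}, and it uses only linear algebra and the theorems of Darboux and Sard.
Property $(\ast)$ and simple connectivity turn out to be unnecessary. In \S\ref{subsec:appl} we
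derive the applications to Cornea's invariant $d(S)$. We also give there an example in which
the intermediate statement on bounded orbits \cite[Proposition 3.4]{Co4} fails, so that
avoiding it is more than an economy.

The identification of the Hopf invariant is of interest in itself, and Section \ref{sec:hopf}
contains a short proof of it. Thus both theorems of \cite{Co4} are reproved. Sections
\ref{sec:hopf} and \ref{sec:orb} are independent, and earlier work is discussed in each of them.

\tableofcontents

\section{Background and notation.}\label{sec:back}

We collect here the definitions needed to read the statements of \cite{Co4}.
In this section and the next $M$ is a simply connected riemannian $n$-manifold, and no
symplectic form is involved.

\subsection{Local Morse functions and connecting manifolds.}\label{subsec:morse}

A compact set $N$ is an isolating neighbourhood for the flow of $-\nabla f$ if its maximal
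invariant subset $S$ lies in its interior. The pair $(f,N)$ is a {\em local Morse function} if,
in addition, $f$ is smooth and is Morse-Smale in $N$. Property $(\ast)$ asks for an index pair
$(N_{1},N_{0})$ of $S$, in the sense of \cite{Con}, whose exit set $N_{0}$ lies in one level of
$f$ and contains no critical point. The only feature of index pairs needed for the main theorem is
that $N_{1}$ is a neighbourhood of $S$, and hence of each critical point in $N$.

Critical points $P,Q\in N$ of indexes $p,q$ are {\em consecutive} if
\begin{equation}\label{equ:order}
p>q,\qquad f(P)>f(Q),
\end{equation}
and no broken flow line in $N$ goes from $P$ to $Q$. Suppose also that $q>0$. In the usual
handle decomposition \cite{Mi}, \cite{Fr} the handle of $P$ may then be attached directly after
that of $Q$, and we have the following picture.

The handle of $Q$ is a ball $U\approx D^{q}\times D^{n-q}$ in $M$, attached to a set $N'$ along
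$U\cap N'=S^{q-1}\times D^{n-q}$. Its cocore $\{0\}\times D^{n-q}$ is a forward invariant disk in
the stable manifold of $Q$. We write $j_{Q}$ for the attaching map and $x:U\to D^{q}$ for the
projection. The attaching map $j_{P}$ is the inclusion in $N''=N'\cup U$ of an unstable sphere
$\Sigma\approx S^{p-1}$ of $P$. This sphere meets the cocore transversely along the
{\em connecting manifold} $Z$. For a thin handle, $\Sigma\cap U$ is a tubular neighbourhood
$D^{q}\times Z$ of $Z$ in $\Sigma$ with first coordinate $x$. This is the standard framing of
$Z$. We base $\Sigma$ outside the interior of this tube.

Fix a path $w$ from $Q$ to $P$. For $z\in Z$ let $\ell_{z}\in\Omega M$ be $w$ followed by the
flow line from $P$ to $Q$ through $z$. (We base loops at $Q$. Moving the base point along $w$
gives the convention of \cite{Co4}.) Write $S^{q}=D^{q}/S^{q-1}$, and let ${}^{+}$ denote the
addition of a disjoint base point. The Thom-Pontryagin class
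$h(P,Q)\in\pi_{p-1}(S^{q}\wedge\Omega M^{+})$ is represented by the map equal to
\begin{equation}\label{equ:thom}
(x,z)\longmapsto [x]\wedge \ell_{z}
\end{equation}
on $D^{q}\times Z$ and to the base point on the rest of $\Sigma$.

\subsection{The relative Hopf invariant.}\label{subsec:defhopf}

For a pointed space $X$ let $pr:S^{q}\vee X\to X$ be the projection. Its homotopy fibre $F$
consists of the pairs $(e,\gamma)$ with $\gamma$ a path in $X$ from the base point to $pr(e)$.
The pairs with $e\in X$ form the contractible path space $PX$, and those with $e\in S^{q}$ form
$S^{q}\times\Omega X$. Therefore
\begin{equation}\label{equ:fibre}
F\ \simeq\ F/PX\ =\ S^{q}\wedge\Omega X^{+},
\end{equation}
naturally in $X$. Since $pr$ has a section, $\pi_{\ast}F$ is identified with the kernel of
$pr_{\ast}$.

The co-action $N''\to S^{q}\vee N''$ is the identity on $N'$, equals $[2x]\in S^{q}$ on the part
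$|x|\leq 1/2$ of the handle, and sends the rest of the handle into $U$. The composition
\begin{equation}\label{equ:comp}
\Sigma\stackrel{j_{P}}{\longrightarrow}N''\longrightarrow S^{q}\vee N''\hookrightarrow S^{q}\vee M
\end{equation}
is killed by $pr$ because $\Sigma$ bounds a disk in $M$. The {\em relative Hopf invariant}
$H(j_{P},j_{Q})\in\pi_{p-1}(S^{q}\wedge\Omega M^{+})$ is the class of any lift of
(\ref{equ:comp}) to $F$. Its stable class is $[H(j_{P},j_{Q})]$.

For $q=0$ the invariant is defined in \cite{Co4} by a separate convention. In all cases it
vanishes when no flow line in $N$ goes from $P$ to $Q$, since $j_{P}$ then misses the handle
of $Q$. As such a flow line forces (\ref{equ:order}), no pair with non-zero invariant is
excluded by imposing (\ref{equ:order}).

\section{The Hopf invariant as a Thom map.}\label{sec:hopf}

Let $P,Q$ be consecutive critical points of a local Morse function, with $q>0$. The result of
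this section is \cite[Theorem 1]{Co4}.

\begin{theorem}\label{theo:hopf}
The classes $H(j_{P},j_{Q})$ and $h(P,Q)$ are equal.
\end{theorem}

\begin{remark}
a. We use the same coordinate $x$ to define both classes. Other orientation conventions may
introduce a sign, as in \cite{Co4}.

b. The equality is due to Franks \cite{Fr} after projection to $S^{q}$, and it appears in
\cite{Co2} after one suspension. The idea of lifting $j_{P}$ to a path space by means of the
flow lines is in the outline given by Barraud and Cornea after \cite[Theorem 2.2]{BaCo}; they
refer to \cite{Co4} for the proof. What we add is to collapse the handle of $Q$ first. A single
formula then represents both classes.
\end{remark}

\begin{proof}[Proof of Theorem \ref{theo:hopf}]
The collapse $c:M\to X=M/U$ of the ball $U$ is a homotopy equivalence, so we may compare the two
classes in $\pi_{p-1}(S^{q}\wedge\Omega X^{+})$. After composition with $id\vee c$, the map
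(\ref{equ:comp}) sends the part $|x|\geq 1/2$ of the tube to the wedge point. By rescaling $x$ it
is homotopic to
$$g:\Sigma\to S^{q}\vee X,\qquad
g(y)=\begin{cases}[x(y)]\in S^{q}, & y\in U,\\ c(y)\in X, & y\in N'.\end{cases}$$
Note that $pr(g(y))=c(y)$ for all $y\in\Sigma$.

Let $\gamma_{y}$ be the image under $c$ of the path $w$ followed by the flow line from $P$ to
$y$. It depends continuously on $y$, starts at the base point and ends at $c(y)$. Hence
$y\mapsto (g(y),\gamma_{y})$ is a lift of $g$ to $F$, and it represents $H(j_{P},j_{Q})$.
(The base point of $\Sigma$ goes into the contractible set $PX$. This causes no ambiguity, as
$\pi_{1}X=0$.)

Now collapse $PX$ as in (\ref{equ:fibre}). The lift becomes the map equal to
$$(x,z)\longmapsto [x]\wedge\gamma_{(x,z)}$$
on $D^{q}\times Z$ and to the base point elsewhere. The homotopy $[x]\wedge\gamma_{(tx,z)}$,
$0\leq t\leq 1$, joins it to $[x]\wedge\gamma_{(0,z)}$. The flow line from $z\in Z$ to $Q$ stays
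in $U$, so $\gamma_{(0,z)}$ is $c\circ\ell_{z}$ up to reparametrization. We have arrived at
(\ref{equ:thom}).
\end{proof}

\section{Periodic orbits of hamiltonian flows.}\label{sec:orb}

From now on $(M,\omega)$ is any symplectic manifold of dimension $2m$. The flow $h^{f}$ is
generated by the vector field $H_{f}$ with $\omega(H_{f},\cdot)=-df$. Periodic orbits are
understood to be non-constant. In Darboux coordinates $H_{f}=J\nabla f$, where $\nabla$ is the
euclidean gradient and $J(x,y)=(-y,x)$.

The search for periodic orbits near an equilibrium goes back to Lyapunov's center theorem and
was continued by Weinstein \cite{We} and Moser \cite{Mo}. For indefinite hessians, signature
conditions are used by Szulkin \cite{Sz} and Bartsch \cite{Ba}. These results concern $f$ itself
and are much deeper than what we need. They also allow the orbits to lie on the critical level.
The passage from imaginary eigenvalues to periodic orbits of a generic hamiltonian is used,
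for instance, by McDuff and Slimowitz \cite[\S3.2]{McSl}. Critical points of index different
from $m$ already appear in \cite[Corollary 3.2]{Co4}. There, Spanier-Whitehead duality and the
closing lemma are used to get one closed, possibly homoclinic, orbit for each of them, with no
control of its level.

Our two ingredients are classical in nature. The first is a simple case of Krein's theory of the
signature of eigenvalues (see \cite[Chapter I]{Ek}). The second is linearization by a cut-off, as
in Franks' lemma \cite{Fr0}. The point is that together they tell on which side of the critical
level the orbits lie, and that this suffices for the main theorem.

\begin{theorem}\label{theo:main}
Let $f:M\to\R$ be smooth. Let $P,Q$ be non-degenerate critical points with $\ind(P)>\ind(Q)$ and
$f(P)>f(Q)$, and let $W$ be a neighbourhood of $\{P,Q\}$. Every strong $C^{2}$-neighbourhood of
$f$ contains a smooth function $\overline{f}$ such that $h^{\overline{f}}$ has a periodic orbit in
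$\overline{f}^{-1}(v)\cap W$ for infinitely many regular values $v\in(f(Q),f(P))$ of
$\overline{f}$.
\end{theorem}

\begin{remark}
Cornea's theorem, as quoted in the introduction, is the case $W=N_{1}$. Indeed, a pair with
$[H(j_{P},j_{Q})]\neq 0$ satisfies (\ref{equ:order}), and $N_{1}$ is a neighbourhood of
$\{P,Q\}$.
\end{remark}

The proof takes up the next two sub-sections.

\subsection{Quadratic hamiltonians.}\label{subsec:lin}

\begin{lemma}\label{lem:lin}
Let $A$ be an invertible, real symmetric $2m\times 2m$ matrix with more than $m$ positive
eigenvalues. There are real symmetric matrices $B$ arbitrarily close to $A$ for which
$\dot{z}=JBz$ has a periodic orbit with $\langle Bz,z\rangle>0$.
\end{lemma}

\begin{proof}
The discriminant of the characteristic polynomial of $JB$ is a polynomial in the entries of the
symmetric matrix $B$. It is not identically zero, since for
$B=\operatorname{diag}(1,\ldots,m,1,\ldots,m)$ the eigenvalues of $JB$ are
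$\pm i,\ldots,\pm mi$. So we may choose $B$ arbitrarily close to $A$, invertible and with the same
signature, such that $JB$ has distinct eigenvalues $\lambda_{1},\ldots,\lambda_{2m}$. Let
$u_{1},\ldots,u_{2m}\in\mathbf{C}^{2m}$ be corresponding eigenvectors.

Consider the hermitian form $b(u,u')=u^{T}B\overline{u'}$. As $J^{T}=-J$, we have
$b(JBu,u')+b(u,JBu')=0$, and therefore
\begin{equation}\label{equ:orth}
(\lambda_{j}+\overline{\lambda_{k}})\,b(u_{j},u_{k})=0 .
\end{equation}
One of the closed half-planes $\re\lambda\geq 0$, $\re\lambda\leq 0$ contains at least $m$ of the
eigenvalues. Let $E$ be the span of their eigenvectors. For two eigenvalues in this half-plane,
$\lambda_{j}+\overline{\lambda_{k}}$ can vanish only if they are purely imaginary and equal. By
(\ref{equ:orth}), the form $b|_{E}$ is diagonal in the basis of eigenvectors, and only purely
imaginary eigenvalues can contribute non-zero entries.

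The form $b$ is positive definite on a complex subspace of dimension greater than $m$. This
subspace meets $E$ non-trivially because $\dim E\geq m$. So one of the diagonal entries is
positive: there is $u$ with
$$JBu=i\theta u,\qquad \theta\in\R,\qquad b(u,u)>0 .$$
Here $\theta\neq 0$ since $JB$ is invertible. We have
$b(u,u)=\langle B\re u,\re u\rangle+\langle B\im u,\im u\rangle$. Replacing $u$ by $iu$ if
necessary, we may assume that the first term is positive. Then $z(t)=\re(e^{i\theta t}u)$ is a
non-constant periodic solution, and the conserved quantity $\langle Bz,z\rangle$ is positive on it.
\end{proof}

\subsection{The perturbation.}\label{subsec:pert}

\begin{proposition}\label{prop:loc}
Let $R$ be a non-degenerate critical point of a smooth function $f$ with $\ind(R)<m$
(respectively $\ind(R)>m$), and let $W$ be a neighbourhood of $R$. Every strong
$C^{2}$-neighbourhood of $f$ contains a smooth $\overline{f}$ such that, for some $\delta>0$, the
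flow $h^{\overline{f}}$ has a periodic orbit in $\overline{f}^{-1}(v)\cap W$ for all
$v\in(f(R),f(R)+\delta)$ (respectively all $v\in(f(R)-\delta,f(R))$).
\end{proposition}

\begin{proof}
Changing $f$ to $-f$ reverses the hamiltonian flow and exchanges the two cases, so assume
$\ind(R)<m$. Fix a compact Darboux ball in $W$ centered at $R=0$. For perturbations supported in
this ball, closeness in the strong topology means closeness in the $C^{2}$-norm.

Let $\eta>0$. Apply Lemma \ref{lem:lin} to $A=D^{2}f(0)$ to get $B$ with $\|B-A\|<\eta$ and a
periodic orbit $z(t)$ of energy $e=\frac{1}{2}\langle Bz,z\rangle>0$. The function
$$g(z)=f(R)+\tfrac{1}{2}\langle Bz,z\rangle-f(z)$$
satisfies $g(0)=0$, $Dg(0)=0$ and $\|D^{2}g(0)\|<\eta$. Hence, for small $r$, we have
$\|D^{j}g(z)\|\leq\eta|z|^{2-j}$ when $|z|\leq 2r$ and $j=0,1,2$. Fix a smooth function $\chi$
equal to $1$ on $\{|z|\leq 1\}$ and supported in $\{|z|<2\}$, and put
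$$k(z)=\chi(z/r)\,g(z),\qquad \overline{f}=f+k .$$
The $j$-th derivative of $\chi(z/r)$ is bounded by a constant multiple of $|z|^{-j}$, uniformly in
$r$. The Leibniz rule gives
\begin{equation}\label{equ:est}
\|D^{j}k(z)\|\leq C\eta\,|z|^{2-j},\qquad j=0,1,2,
\end{equation}
where $C$ depends only on $\chi$. Thus $\overline{f}$ is as close to $f$ as we wish.

On $\{|z|\leq r\}$ we have $\overline{f}=f(R)+\frac{1}{2}\langle Bz,z\rangle$. So for all small
$s>0$ the curve $s\,z(t)$ is a periodic orbit of $h^{\overline{f}}$ in $W$, on the level
$f(R)+s^{2}e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
If $\ind(Q)<m$, apply Proposition \ref{prop:loc} at $Q$. Otherwise $\ind(P)>\ind(Q)\geq m$, and we
apply it at $P$. In both cases there is a periodic orbit in $\overline{f}^{-1}(v)\cap W$ for all $v$
in a non-empty open subinterval of $(f(Q),f(P))$. By Sard's theorem almost all of these $v$ are
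regular values of $\overline{f}$.
\end{proof}

\subsection{Applications and an example.}\label{subsec:appl}

\subsubsection{The invariant $d(S)$.}

Let $f$ be of class $C^{2}$, and let $N$ be an isolating neighbourhood for its negative gradient
flow, with maximal invariant set $S$. In \cite{Co4} the condition $d(S)=1$ means that, for all
local Morse functions $(g,N)$ with $g$ in some open $C^{2}$-neighbourhood $\mathcal{U}$ of $f$, the
extended Morse complex of $(g,N)$ has non-zero differential. This complex is generated by the
critical points in $N$ and its differential lowers the index. All we use is that such a $g$ must
have critical points of two different indexes. Property $(\ast)$ is not assumed below.

\begin{corollary}\label{cor:d}
Suppose that $d(S)=1$.
\begin{itemize}
\item[(i)] If $(f,N)$ is a local Morse function, there are arbitrarily $C^{1}$-small, compactly
supported isotopies $\psi_{t}$ of $M$ such that $\psi_{1}(f^{-1}(v))$ has a closed characteristic
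for infinitely many regular values $v$ of $f$.
\item[(ii)] The functions whose hamiltonian flow has infinitely many periodic orbits are dense in
a strong $C^{2}$-neighbourhood of $f$.
\end{itemize}
\end{corollary}

\begin{proof}
By standard transversality, local Morse functions are dense in $\mathcal{U}$ if $\mathcal{U}$ is
small. Each has a critical point of index different from $m$, so Proposition \ref{prop:loc} gives
(ii).

For (i), apply that proposition to such a critical point $R$ of $f$ and keep the notation of its
proof. Put $f_{t}=f+tk$ for $0\leq t\leq 1$. If the Darboux ball and $\eta$ are small, then by
(\ref{equ:est}) we have $|\nabla f_{t}|\geq c|z|$ and $\|D^{2}f_{t}\|\leq c^{-1}$ on the ball, for a
fixed $c>0$. Hence the smooth, compactly supported vector field
$$Y_{t}=-\bigl(1-\chi(z/\rho)\bigr)\,k\,\frac{\nabla f_{t}}{|\nabla f_{t}|^{2}}$$
has $C^{1}$-norm $O(\eta)$, uniformly in $\rho>0$. Let $\psi_{t}$ be the isotopy it generates.
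Choose $\rho$ so that $|f_{t}-f(R)|<\delta/2$ on $\{|z|\leq 2\rho\}$. Outside this set
$\partial_{t}f_{t}+df_{t}(Y_{t})=0$. Therefore $\psi_{1}(f^{-1}(v))=\overline{f}^{-1}(v)$ whenever
$|v-f(R)|>\delta/2$. An interval of these levels carries periodic orbits, and we conclude by Sard's
theorem.
\end{proof}

Point (ii) contains \cite[Corollary 3.10 (ii)]{Co4}. In \cite[Corollary 3.10 (i)]{Co4} the levels
are chosen before the isotopy, and no topology on isotopies is specified. In our point (i) they
depend on the isotopy. We show next that for the $C^{1}$-topology this cannot be avoided.

\subsubsection{Why one has to perturb.}

\begin{example}
Choose a smooth $\varphi:\R\to\R$ whose only critical points are $0$ and $1$, with
$\varphi(s)=s^{2}/2$ near $0$, $\varphi''(1)=-1$, and $\varphi(s)\to-\infty$ as $s\to+\infty$. On
$\R^{6}$ with $\omega=\sum dy_{i}\wedge dx_{i}$ let
$$f=y_{1}y_{3}+\tfrac{1}{2}y_{2}^{2}+\tfrac{1}{2}(x_{2}-x_{3})^{2}
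-\tfrac{1}{2}(x_{3}-x_{1})^{2}+\varphi(x_{1}).$$
We have $f=\varphi(s)+|u|^{2}-|\xi|^{2}$ in the linear coordinates
$$s=x_{1},\quad
u=\Bigl(\frac{y_{1}+y_{3}}{2},\frac{y_{2}}{\sqrt{2}},\frac{x_{2}-x_{3}}{\sqrt{2}}\Bigr),\quad
\xi=\Bigl(\frac{y_{1}-y_{3}}{2},\frac{x_{3}-x_{1}}{\sqrt{2}}\Bigr).$$
Use the metric that is euclidean in $(s,u,\xi)$. The critical points are $Q=(0,0,0)$, of index $2$,
and $P=(1,0,0)$, of index $3$. They are joined by exactly one gradient line, and it is
transverse. So $[H(j_{P},j_{Q})]=\pm 1$ by Theorem \ref{theo:hopf}. For $\epsilon>0$ consider the
compact set
$$K_{\epsilon}=\{s\geq-\epsilon,\ |u|\leq\epsilon,\ f\geq-\epsilon\}.$$
The negative gradient flow enters it transversely through the first two faces and leaves
transversely through the third. Thus $(f,K_{\epsilon})$ is a local Morse function, $d(S)=1$, and
$(\ast)$ holds with $N_{1}=K_{\epsilon}$.

We claim that {\em for small $\epsilon$ no regular level of $f$ contains a full orbit of $h^{f}$
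lying in $K_{\epsilon}$}. Hamilton's equations are
$(\dot{x}_{1},\dot{x}_{2},\dot{x}_{3})=(y_{3},y_{2},y_{1})$ together with
$$\ddot{x}_{1}+x_{1}=x_{2},\qquad \ddot{x}_{2}+x_{2}=x_{3},\qquad
\ddot{x}_{3}+x_{3}=x_{1}-\varphi'(x_{1}).$$
On an orbit contained in $\{u=0\}$ we have $y_{2}=0$, so $x_{3}=x_{2}$ is constant, so
$y_{3}=-y_{1}=0$. Such an orbit is therefore $P$ or $Q$. It follows that the maximal
$h^{f}$-invariant subsets of the $K_{\epsilon}$, which are compact and nested, have intersection
$\{P,Q\}$. For small $\epsilon$, every full orbit in $K_{\epsilon}$ thus stays in a prescribed small
ball around $P$ or around $Q$.

The eigenvalues of the linearized system at $P$ satisfy $(\lambda^{2}+1)^{3}=2$, so none lies on the
imaginary axis. Hence $P$ is hyperbolic, and no other orbit stays near it. Near $Q$ the third
equation is $\ddot{x}_{3}+x_{3}=0$. By resonance, a bounded solution must have $x_{3}=0$ and then
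$x_{2}=0$. This gives $y_{1}=y_{2}=0$ and $f=0=f(Q)$, which proves the claim.

So one cannot take $\overline{f}=f$ in Theorem \ref{theo:main}, even under the hypotheses of
\cite{Co4}. The example also contradicts \cite[Proposition 3.4]{Co4}, which would place a bounded
orbit of $h^{f}$ in the interior of $N_{1}$ on each level slightly above $f(Q)$.

Finally, take for $M$ the interior of $K_{\epsilon}$, and let $N=K_{\epsilon/2}$. This $M$ is
contractible: shrink $\xi$, then $s$, then $u$ to $0$. Fix a regular value $v$. Suppose that
compactly supported diffeomorphisms $\psi_{j}$ of $M$ tend to the identity in the $C^{1}$-norm and
that each $\psi_{j}(f^{-1}(v))$ has a closed characteristic. These curves are orbits of the fields
$H_{f\circ\psi_{j}^{-1}}$, which converge uniformly to $H_{f}$. By the Arzel\`a-Ascoli theorem a
subsequence converges to a full orbit of $h^{f}$ in $K_{\epsilon}\cap f^{-1}(v)$, contrary to the
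claim. Hence the levels in Corollary \ref{cor:d} (i) cannot be fixed in advance.
\end{example}

\begin{thebibliography}{99}

\bibitem{BaCo} J.-F. Barraud, O. Cornea, \textit{Homotopical dynamics in symplectic topology},
arXiv:math/0506355.

\bibitem{Ba} T. Bartsch, \textit{A generalization of the Weinstein-Moser theorems on periodic
orbits of a Hamiltonian system near an equilibrium}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire
\textbf{14} (1997), 691--718.

\bibitem{Con} C. Conley, \textit{Isolated invariant sets and the Morse index}, CBMS Regional Conf.
Ser. in Math. \textbf{38}, Amer. Math. Soc., 1978.

\bibitem{Co2} O. Cornea, \textit{Homotopical dynamics II: Hopf invariants, smoothings and the Morse
complex}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{35} (2002), 549--573.

\bibitem{Co4} O. Cornea, \textit{Homotopical dynamics IV: Hopf invariants and hamiltonian flows},
arXiv:math/0111247. All statements and numbers cited refer to this 2001 preprint.

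\bibitem{Ek} I. Ekeland, \textit{Convexity methods in Hamiltonian mechanics}, Springer, 1990.

\bibitem{Fr0} J. Franks, \textit{Necessary conditions for stability of diffeomorphisms},
Trans. Amer. Math. Soc. \textbf{158} (1971), 301--308.

\bibitem{Fr} J. Franks, \textit{Morse-Smale flows and homotopy theory}, Topology \textbf{18}
(1979), 199--215.

\bibitem{McSl} D. McDuff, J. Slimowitz, \textit{Hofer-Zehnder capacity and length minimizing
Hamiltonian paths}, Geom. Topol. \textbf{5} (2001), 799--830.

\bibitem{Mi} J. Milnor, \textit{Lectures on the h-cobordism theorem}, Princeton Univ. Press, 1965.

\bibitem{Mo} J. Moser, \textit{Periodic orbits near an equilibrium and a theorem by Alan
Weinstein}, Comm. Pure Appl. Math. \textbf{29} (1976), 727--747.

\bibitem{PuRo} C. Pugh, C. Robinson, \textit{The $C^{1}$ closing lemma, including Hamiltonians},
Ergodic Theory Dynam. Systems \textbf{3} (1983), 261--313.

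\bibitem{Sz} A. Szulkin, \textit{Bifurcation for strongly indefinite functionals and a Liapunov type
theorem for Hamiltonian systems}, Differential Integral Equations \textbf{7} (1994), 217--234.

\bibitem{We} A. Weinstein, \textit{Normal modes for nonlinear Hamiltonian systems}, Invent. Math.
\textbf{20} (1973), 47--57.

\end{thebibliography}

\end{document}
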